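\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\kc}{{\cal C}}
\newcommand{\kd}{{\cal D}}
\newcommand{\ke}{{\cal E}}
\newcommand{\kk}{{\cal K}}
\newcommand{\ko}{{\cal O}}
\newcommand{\kp}{{\cal P}}
\newcommand{\kr}{{\cal R}}
\newcommand{\kw}{{\cal W}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Nef}{{\rm Nef}}

\begin{document}
\centerline{\Large\bf Negative curves and rational curves}
\smallskip
\centerline{\Large\bf on compact hyperk\"ahler manifolds}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
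\end{center}

\begin{abstract}
Huybrechts asked whether an irreducible curve of negative square on a compact
hyperk\"ahler manifold is proportional, in homology, to a rational curve. We show
that this fails in every even dimension at least four, in both of Beauville's
series. Such a curve need not even lie in a unirational subvariety. If sums of
rational curves are allowed, the answer is affirmative for all compact
hyperk\"ahler manifolds.
\end{abstract}

\section{Introduction}

On a K3 surface, adjunction forces an irreducible curve $C$ with $C^2<0$ to be
rational. On a compact hyperk\"ahler manifold $X$ of any dimension, the
Beauville-Bogomolov form $q$ still assigns a square to a curve. Huybrechts proved
in \cite[Sect.\ 5]{H2} that an irreducible curve with $q([C])<0$ lies in a uniruled
subvariety. He asked whether there is always a rational curve $C'\subset X$ with
$\IQ[C']=\IQ[C]$, and he expected that there is. He also raised the possibility of
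replacing the uniruled subvariety by a unirational one.

The question has two readings, according to whether $C'$ has to be irreducible. We
settle both. The first is treated in Sect.\ \ref{moduli} (Thm.\ \ref{main}):

\bigskip

{\it --- For every $n\geq2$ there are projective hyperk\"ahler manifolds $X$ of
dimension $2n$, both of $K3^{[n]}$-type and of generalized Kummer type, with the
following property. Infinitely many rays in $H_2(X,\IQ)$ are spanned by an
irreducible curve of negative square and contain the class of no irreducible
rational curve.}

\bigskip

The examples of $K3^{[n]}$-type show more (Cor.\ \ref{unirat}):

\bigskip

{\it --- In every dimension $2n\geq4$ there is an irreducible curve of negative
square on a projective hyperk\"ahler manifold that lies in no unirational
subvariety.}

\bigskip

The idea, explained in Sect.\ \ref{wall}, is to look at classes close to a
contracted ray. All irreducible curves in such a class lie in the exceptional
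locus, and none of them is contracted. So a rational one would produce a rational
curve in the centre of the contraction. For the Donaldson-Uhlenbeck contraction of
a suitable moduli space of sheaves, no such curve exists in the required class.

For the second reading we prove in Sect.\ \ref{sums} (Thm.\ \ref{positive}):

\bigskip

{\it --- Let $X$ be a compact hyperk\"ahler manifold that contains a curve of
negative square or is not projective. Then a positive multiple of any curve
$C\subset X$ is homologous to a sum of rational curves.}

\bigskip

The other question asked in \cite{H2}, on the open K\"ahler cone, was answered by
Boucksom \cite{Bo}. The negative {\em extremal} rays of the cone of curves are
spanned by rational curves, and they are well understood through the work of
Amerik and Verbitsky \cite{AV1,AV2,AV3} and of Bayer, Hassett and Tschinkel
\cite{BHT}. Our rays are not extremal. In a different direction, Oberdieck, Shen
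and Yin \cite{OSY} found primitive curve classes of positive square that rule no
divisor.

The last statement above is modelled on Kov\'acs' description of the cone of curves
of a K3 surface \cite{Ko}, whose analogue for divisors is due to Denisi \cite{De}.
Its proof assembles known results, namely the cone theorems of Amerik and Verbitsky
and recent preprints on Lagrangian fibrations. These preprints enter only through
Lemma \ref{isotropic}, and the counterexamples do not depend on them.

Our results close a question left open in \cite{H2}, but they are more limited in
scope than the main theorems of that paper. We also do not know counterexamples of
O'Grady's two deformation types.

\bigskip

\noindent
{\bf Notations.} Compact hyperk\"ahler manifolds are irreducible holomorphic
symplectic K\"ahler manifolds, with symplectic form $\sigma$. We take $q$ integral
and primitive on $H^2(X,\IZ)$ and use it to identify $H_2(X,\IQ)$ with
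$H^2(X,\IQ)$, so that $\alpha.C=q(\alpha,[C])$. Up to a positive factor, $q([C])$ is
the square used in \cite{H2}. The K\"ahler cone and the positive cone are denoted
$\kk_X\subset\kc_X\subset H^{1,1}(X,\IR)$. Classes in $\overline\kk_X$ are called
nef. From now on, a {\em rational curve} is an irreducible curve with normalization
$\IP^1$.

\section{Curves close to a wall}\label{wall}

In this section $X$ is a projective hyperk\"ahler manifold and $L$ is a semiample
line bundle on $X$.

\begin{lemma}\label{force}---
Let $P\subsetneq X$ be a closed subset that contains all curves of $L$-degree zero.
Let $z$ be the class of such a curve and let $\gamma\in H_2(X,\IQ)$. Then for
$k\gg0$ one has $q(\gamma+kz)<0$, and every irreducible curve with class in
$\IQ_{>0}(\gamma+kz)$ is contained in $P$.
\end{lemma}

\prf Write $L^a=\pi^*M$, where $\pi:X\to Y$ is surjective with connected fibres,
$Y$ is normal, and $M$ is ample. The fibres of positive dimension lie in $P$. So
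$\pi$ is birational and, by Zariski's main theorem, an isomorphism over a
neighbourhood of $\pi(x)$ for every $x\notin P$. In particular $q(L)>0$. Since
$q(L,z)=0$ and $z\ne0$, the Hodge index theorem gives $q(z)<0$. This proves the
first assertion.

Fix an ample line bundle $H$ on $X$, and choose $b$ such that
$\pi_*(H^{-1})\otimes M^b$ is globally generated. Then $N:=L^{ab}\otimes H^{-1}$ has
no base point outside $P$. Hence $N$ has non-negative degree on every irreducible
curve not contained in $P$. But $N.z=-H.z<0$, so $N.(\gamma+kz)<0$ for $k\gg0$.\qed

\bigskip

We will apply the lemma in the following situation:

\medskip

\noindent $(*)$ {\it There are a reduced projective scheme $T$, an \'etale locally
trivial $\IP^r$-fibration $\rho:Q\to T$ with $r\geq1$, and an injective morphism
$\iota:Q\to X$ with $\iota(Q)\ne X$. The irreducible curves of $L$-degree zero are
exactly the images of the irreducible curves in the fibres of $\rho$.}

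\medskip

As $\iota$ is finite and injective, every irreducible curve $C\subset\iota(Q)$ is
the image of a unique irreducible curve $\tilde C\subset Q$, and $\tilde C\to C$ is
birational.

\begin{proposition}\label{rays}---
Assume $(*)$ and let $B\subset T$ be an irreducible curve. Then there are
irreducible curves $C_k\subset\iota(Q)$, $k\gg0$, with pairwise non-proportional
classes, such that\\
i) $q([C_k])<0$ and $\rho$ maps $\tilde C_k$ birationally onto $B$.\\
ii) Every irreducible curve $C'\subset X$ with $\IQ[C']=\IQ[C_k]$ lies in
$\iota(Q)$, and $\rho(\tilde C')$ is a curve.
\end{proposition}

\prf Let $B'\to B$ be the normalization. By Tsen's theorem, $Q\times_TB'$ is the
bundle of lines in a vector bundle $W$ of rank $r+1\geq2$ on $B'$. If $N$ is a line
bundle of sufficiently large degree $k$, then $W\otimes N$ is globally generated and
a general section vanishes nowhere. This gives a subbundle $N^{-1}\subset W$, hence
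a section of $Q\times_TB'\to B'$. Let $C_k$ be its image in $X$.

The classes of two such sections differ by a multiple of the class of a line in a
fibre, the multiple being the difference of the degrees. So $[C_k]=\gamma+kz$, where
$\gamma$ is fixed and $z$ is the class of the image of a line. By $(*)$ we have
$L.z=0$ and $L.\gamma=L.C_k>0$. Hence the classes $[C_k]$ are pairwise
non-proportional.

Lemma \ref{force} with $P=\iota(Q)$ gives $q([C_k])<0$ and $C'\subset\iota(Q)$.
Finally, $L.C'>0$, so $\tilde C'$ is not contained in a fibre of $\rho$.\qed

\section{Moduli spaces of sheaves}\label{moduli}

Let $S$ be a projective K3 surface or an abelian surface. The square of a Mukai
vector $v=(r,c_1,s)$ is $v^2=c_1^2-2rs$. A stable sheaf satisfies $v^2\geq-2$ on a
K3 surface and $v^2\geq0$ on an abelian surface. We use the following results of
Mukai, O'Grady and Yoshioka, see \cite[Thm.\ 0.1, 0.2, 8.1]{Yo}. Here $v$ is
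primitive of positive rank, the polarization $H$ is general with respect to $v$, and
$M(v)$ is the moduli space of $H$-stable sheaves.

\begin{itemize}
\item Let $S$ be a K3 surface. If $v^2=-2$, then $M(v)$ is a point. If
$v^2=2n-2\geq2$, then $M(v)$ is a projective hyperk\"ahler manifold of
$K3^{[n]}$-type.
\item Let $S$ be abelian. If $v^2=2$, then $M(v)$ is deformation equivalent to
$S\times\hat S$, and so is an abelian fourfold. If $v^2=2n+2\geq6$, then every fibre
of the Albanese map ${\mathfrak a}:M(v)\to S\times\hat S$ is a projective
hyperk\"ahler manifold of generalized Kummer type and of dimension $2n$. The
determinant is constant on these fibres.
\end{itemize}

We also need J.\ Li's construction of the Donaldson-Uhlenbeck compactification
\cite{Li}, \cite[Thm.\ 8.2.8, 8.2.11]{HL}. On a moduli space of semistable sheaves
with fixed determinant there is a morphism to a projective scheme with the following
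property. Two $\mu$-stable sheaves have the same image if and only if their double
duals $E^{\vee\vee}$ are isomorphic and the zero-cycles of the quotients
$E^{\vee\vee}/E$ coincide.

Fix $n\geq2$. We choose a polarized surface $(S,H)$ and a divisor $D$ in one of two
ways.

\medskip

\noindent{\bf (A)} $S$ is an abelian surface with $\NS(S)=\IZ D$, where $D$ is a
principal polarization, and $H=D$. Thus $D^2=2$.

\medskip

\noindent{\bf (K)} $S$ is the Kummer surface of a product $E_1\times E_2$ of
elliptic curves, with its elliptic fibration over $E_2/\pm1$. There are four
singular fibres, all of type $I_0^*$. What matters is that every singular fibre is
reducible. Let $F$ be the class of a fibre and let $D$ be a section, so that
$D^2=-2$ and $D.F=1$. Put $H=jnH_0+F$, where $H_0$ is an ample class that is general
for the two vectors below and $j\gg0$. Then $H$ is general as well, and
$H.D\equiv1\pmod n$.

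\medskip

In both cases we set
$$v':=(n,D,0),\qquad v:=(n,D,-1).$$
Then ${v'}^2=D^2$ and $v^2=D^2+2n$. No sheaf of rank strictly between $0$ and $n$
has slope $H.D/n$. So a $\mu$-semistable sheaf of rank $n$ with $c_1=D$ is
$\mu$-stable.

\begin{lemma}\label{locus}---
All sheaves in $M(v')$ are locally free. The sheaves in $M(v)$ that are not locally
free are exactly the kernels of surjections $V\to\ko_x$ with $V\in M(v')$ and
$x\in S$. They form the image of an injective morphism $\iota:Q_0\to M(v)$, where
$\rho:Q_0\to M(v')\times S$ is an \'etale locally trivial $\IP^{n-1}$-fibration.
\end{lemma}

\prf The double dual of a $\mu$-stable sheaf $E$ is $\mu$-stable. Passing to it
raises the last entry of the Mukai vector by the length of $E^{\vee\vee}/E$. For
$s\geq1$ the square $D^2-2ns$ of $(n,D,s)$ is negative in case (A) and smaller than
$-2$ in case (K). So no stable sheaf has such a Mukai vector.

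This shows that the sheaves in $M(v')$ are locally free, and that $E^{\vee\vee}/E$
has length at most one for $E\in M(v)$. Conversely, the kernel of $V\to\ko_x$ is
$\mu$-stable with Mukai vector $v$.

Universal bundles exist \'etale locally on $M(v')$ and are unique up to twists by
line bundles on the base. Their bundles of one-dimensional quotients glue to $Q_0$,
and the flat families of kernels define $\iota$. A kernel determines $V$ and $x$.
Since $V$ is simple, it also determines the quotient. So $\iota$ is injective.\qed

\begin{theorem}\label{main}---
For every $n\geq2$ there is a projective hyperk\"ahler manifold $X$ of dimension
$2n$ and of $K3^{[n]}$-type, and also one of generalized Kummer type, with the
following property. There are infinitely many irreducible curves $C_k\subset X$ with
pairwise non-proportional classes, such that $q([C_k])<0$ and no rational curve
$C'\subset X$ satisfies $\IQ[C']=\IQ[C_k]$.
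\end{theorem}

\prf {\em Case (A).} The morphism ${\mathfrak a}\circ\iota$ is constant on the
fibres of $\rho$, because these are projective spaces. So it descends to a morphism
from the abelian sixfold $M(v')\times S$ to the fourfold $S\times\hat S$. Let $T$ be
a non-empty fibre of this morphism, with its reduced structure. It has dimension at
least two. Let $X$ be the corresponding fibre of ${\mathfrak a}$, and put
$Q:=\rho^{-1}(T)$.

We have $\iota(Q)\ne X$, since $X$ is not uniruled. By Lemma \ref{locus} and Li's
theorem, $(*)$ holds for the pull-back $L$ of an ample line bundle under the
Donaldson-Uhlenbeck morphism.

Apply Prop.\ \ref{rays} to any irreducible curve $B\subset T$. If $C'$ were a
rational curve with $\IQ[C']=\IQ[C_k]$, then $\rho(\tilde C')$ would be a rational
curve in the abelian variety $M(v')\times S$. This is impossible.

\medskip

{\em Case (K).} Now $M(v')$ consists of a single bundle $V$. Put $X:=M(v)$, $T:=S$,
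and $Q:=Q_0=\IP(V)$. As before, $(*)$ holds. We apply Prop.\ \ref{rays} to a smooth
fibre $B\subset S$ of the elliptic fibration.

We first check that the class of a curve $C\subset\iota(Q)$ in $X$ determines the
class of $\rho_*\tilde C$ in $S$. Since $n$ and $H.D$ are coprime, there is a
universal sheaf $\ke$ on $S\times X$ \cite[Cor.\ 4.6.7]{HL}. Its discriminant
$\Delta(\ke)=2nc_2(\ke)-(n-1)c_1(\ke)^2$ defines Donaldson's map
$$\mu:H^2(S,\IQ)\to H^2(X,\IQ),\qquad
\mu(\beta):=\frac1{2n}\,p_{X*}\big(\Delta(\ke)\cdot p_S^*\beta\big).$$
Let $\Gamma\subset S\times Q$ be the graph of $\rho$. Up to a twist by a line bundle
on $Q$, the pull-back of $\ke$ to $S\times Q$ is the kernel of the tautological
surjection $p_S^*V\to\ko_\Gamma(1)$. Its discriminant is therefore
$p_S^*\Delta(V)+2n[\Gamma]$. As $\Delta(V)\cdot\beta=0$ for degree reasons, we obtain
$$\iota^*\mu(\beta)=\rho^*\beta\qquad\mbox{for all }\beta\in H^2(S,\IQ).$$

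Let $C'$ be an irreducible curve with $[C']=\lambda[C_k]$, where necessarily
$\lambda>0$. By Prop.\ \ref{rays} it lies in $\iota(Q)$, and
$$\beta.\rho_*\tilde C'=\mu(\beta).C'=\lambda\,\mu(\beta).C_k=\lambda\,\beta.B$$
for all $\beta$. So $\rho(\tilde C')$ is an irreducible curve whose class is
proportional to $F$. It lies in a fibre and has square zero. By Zariski's lemma it is
the support of the whole fibre. All singular fibres are reducible, so
$\rho(\tilde C')$ is a smooth elliptic curve. Hence $C'$ is not rational.\qed

\begin{corollary}\label{unirat}---
In case (K) the fibre $B$ can be chosen such that no $C_k$ lies in a unirational
subvariety of $X$.
\end{corollary}

\prf By Mumford's theorem \cite{Mu}, ${\rm CH}_0(S)\ne\IZ$. This group is generated
by the points of any dense open subset. So some point $x$ on a smooth fibre is not
rationally equivalent to the points of the section $D\cong\IP^1$. Let $B$ be the
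fibre through $x$ and let $x':=B\cap D$.

The curve $C_k$ contains points $y$ and $y'$ that correspond to kernels of
surjections $V\to\ko_x$ and $V\to\ko_{x'}$. The correspondence $c_2(\ke)$ maps
$[y]-[y']\in{\rm CH}_0(X)$ to $[x]-[x']\ne0$ in ${\rm CH}_0(S)$. Thus $y$ and $y'$
are not rationally equivalent in $X$, and they cannot lie on a common unirational
subvariety.\qed

\bigskip

The proof of Thm.\ \ref{main} relies on a contraction whose centre carries few
rational curves. We have not found suitable contractions for the two remaining known
deformation types.

\bigskip

\noindent
{\bf Question} --- {\it Does the conclusion of Thm.\ \ref{main} hold for some member
of each of O'Grady's deformation classes?}

\section{Sums of rational curves}\label{sums}

Now $X$ is an arbitrary compact hyperk\"ahler manifold of dimension $2n$. Let
$\kr\subset H^{1,1}(X,\IR)$ be the set of non-negative real combinations of classes
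of rational curves. We do not take its closure. A rational point of $\kr$ is then a
non-negative rational combination of such classes.

Let $\kw\subset\NS(X)$ be the set of primitive classes that are positive on $\kk_X$
and orthogonal to a codimension one face of $\overline\kk_X$ meeting $\kc_X$. We use
the following facts.

\begin{itemize}
\item[(a)] One has
$\kk_X=\{\alpha\in\kc_X\,|\,q(\alpha,w)>0\mbox{ for all }w\in\kw\}$ and
$\kw\subset\kr$. There is a constant $N$ with $-N\leq q(w)<0$ for all $w\in\kw$.
In particular, the hyperplanes $w^\perp$ are locally finite in $\kc_X$. See
\cite{Bo,AV1,AV2,AV3}. For $b_2\leq4$ the bound is trivial, as $\kw$ then has at most
two elements.
\item[(b)] If $X$ is projective of Picard number at least three, there is a subgroup
$G\subset{\rm O}(\NS(X))$ of finite index such that no hyperplane $(gw)^\perp$ with
$g\in G$ and $w\in\kw$ meets $\kk_X$. One takes for $G$ the image of the Hodge
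monodromy group, see \cite[Sect.\ 6]{Ma} and \cite{AV1}.
\item[(c)] Under the same assumption, there is a rational polyhedral cone $\Pi$
contained in $\Nef(X):=\overline\kk_X\cap\NS(X)_\IR$ whose translates under
${\rm Aut}(X)$ cover the ample cone \cite{AV2,AV3,MY}.
\item[(d)] If $X$ is projective of Picard number two and one boundary ray of
$\Nef(X)$ is rational, then so is the other \cite[Thm.\ 1.3]{Og}.
\end{itemize}

The first lemma is well known, cf.\ \cite{CMP}.

\begin{lemma}\label{ruled}---
The class of a uniruled prime divisor $D\subset X$ lies in $\kr$.
\end{lemma}

\prf Choose a K\"ahler resolution $\tilde D\to D$ on which the rational quotient
$g:\tilde D\to Y$ is holomorphic, with $Y$ smooth. The general fibre of $g$ is
rationally connected, so $\sigma|_{\tilde D}=g^*\tau$ for a holomorphic two-form
$\tau$. The form $\sigma|_{\tilde D}$ has generic rank $2n-2$. Hence $\dim Y=2n-2$,
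and the general fibre of $g$ maps birationally to a rational curve $R\subset X$. For
$\alpha\in H^{1,1}(X,\IR)$ and a constant $c>0$ independent of $\alpha$, we get
$$q(\alpha,[D])=c\int_D\alpha\,(\sigma\bar\sigma)^{n-1}
=c\,(\alpha.R)\int_Y(\tau\bar\tau)^{n-1}.$$
So $[D]$ is a positive multiple of $[R]$.\qed

\begin{lemma}\label{isotropic}---
A nef class $\ell\in\NS(X)$ with $q(\ell)=0$ lies in $\kr$.
\end{lemma}

\prf Let $\ell\ne0$. By the hyperk\"ahler SYZ theorem \cite[Thm.\ 1.2]{EM},
\cite{OA1}, a multiple of $\ell$ is the pull-back of an ample class under a Lagrangian
fibration $f$. Its base is $\IP^n$ \cite{Liu,OA2}, see also \cite[Sect.\ 2.1]{FWZ}.

If $f$ were smooth, $R^1f_*\IQ$ would be constant of rank $2n$. The degeneration of
the Leray spectral sequence would then contradict $b_1(X)=0$. So the discriminant is
not empty, and it is a hypersurface by \cite[Prop.\ 3.1]{HO}. Let $Z$ be one of its
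components.

By the classification of Hwang and Oguiso \cite[Thm.\ 1.3, 1.4]{HO}, the fibre over a
general point of $Z$ either has only uniruled components or is a multiple fibre with
smooth reduction. There are no multiple fibres in codimension one
\cite[Thm.\ 1.1]{Ki}, \cite{KV}. As $f$ is equidimensional, $f^*Z$ is therefore a sum
of uniruled divisors. Its class is a positive multiple of $\ell$, and Lemma
\ref{ruled} applies.\qed

\bigskip

The next two lemmas deal with curves on the boundary of the cone of curves.

\begin{lemma}\label{face}---
Let $C\subset X$ be a curve and let $\alpha\ne0$ be a nef class with $\alpha.C=0$. If
$q(\alpha)>0$, or if $\alpha$ is rational, then $[C]\in\kr$.
\end{lemma}

\prf Suppose $q(\alpha)>0$. By (a), only finitely many $w\in\kw$ are orthogonal to
$\alpha$, and they cut out $\overline\kk_X$ near $\alpha$. So $C$ is non-negative on
every class on which these $w$ are non-negative. By Farkas' lemma, $[C]$ is a
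non-negative combination of them.

It remains to treat a primitive integral class $\alpha=\ell$ with $q(\ell)=0$. Let
$\kp$ be the cone generated by $\ell$ and $\kw\cap\ell^\perp$. By (a) and Lemma
\ref{isotropic}, $\kp\subset\kr$.

The cone $\kp$ is polyhedral. Indeed, the lattice $(\ell^\perp\cap\NS(X))/\IZ\ell$ is
negative definite, so by (a) the set $\kw\cap\ell^\perp$ meets only finitely many
classes modulo $\IZ\ell$. Fix a K\"ahler class $\omega$, and in each of these classes
take the element $w\in\kw$ with $q(w,\omega)$ minimal. The other elements of $\kw$ in
that class have the form $w+j\ell$ with $j>0$.

Assume $[C]\notin\kp$. Then some $x\in H^{1,1}(X,\IR)$ is non-negative on $\kp$ and
satisfies $x.C<0$. After adding a small multiple of $\omega$, we may assume that $x$
is positive on $\kp\setminus\{0\}$. Put $u_s:=x+s\ell$. Since
$q(u_s)=q(x)+2s\,q(x,\ell)$, there is an $s_0$ such that
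$$u_s\in\kc_X\quad\mbox{and}\quad q(u_s)>N\,q(x,\ell)^2\qquad\mbox{for all }s\geq s_0.$$

As $u_{s_0}.C<0$, the class $u_{s_0}$ is not K\"ahler. So $q(u_{s_0},w)\leq0$ for some
$w\in\kw$. By the choice of $x$, this $w$ is not orthogonal to $\ell$, hence
$q(w,\ell)\geq1$. Therefore $q(u_s,w)=0$ for some $s\geq s_0$. The orthogonal
complement of $u_s$ and $w$ in $H^{1,1}(X,\IR)$ is negative definite, which yields the
contradiction
$$0=q(\ell)\leq\frac{q(\ell,u_s)^2}{q(u_s)}+\frac{q(\ell,w)^2}{q(w)}
\leq\frac{q(\ell,x)^2}{q(u_s)}-\frac1N<0.$$
\qed

\begin{lemma}\label{irrational}---
Let $X$ be projective of Picard number at least three and let $C\subset X$ be a
curve. If $C^\perp\cap\Nef(X)=\IR_{\geq0}\,y$ with $y\ne0$ and $q(y)=0$, then this ray
is rational.
\end{lemma}

\prf Assume that it is not. Then $C$ has degree at least one on every non-zero
integral nef class. Let $p_1,\ldots,p_m$ be integral generators of the cone $\Pi$ in
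(c), and let $K:=\max q(p_i,p_j)$. Every ample class has the form
$x=\sum c_i\,g^*p_i$ with $g\in{\rm Aut}(X)$ and $c_i\geq0$. Hence
$$q(x)\leq K\Big(\sum c_i\Big)^2\leq K\,(x.C)^2.$$
For $x=y+tH$, with $H$ ample and $t>0$, this gives $2t\,q(y,H)\leq Kt^2(H.C)^2$. As
$q(y,H)>0$, the inequality is false for small $t$.\qed

\begin{theorem}\label{positive}---
Let $X$ be a compact hyperk\"ahler manifold that contains a curve of negative square
or is not projective. Then for every curve $C\subset X$ there are rational curves
$R_i\subset X$ and positive integers $m,m_i$ with $m[C]=\sum m_i[R_i]$.
\end{theorem}

\prf We have to show $[C]\in\kr$.

Suppose first that $X$ is not projective. By Huybrechts' projectivity criterion
\cite{H1}, $q$ is negative semi-definite on $\NS(X)$. If it is definite, some
$\alpha\in\kc_X$ is orthogonal to $\NS(X)$. Otherwise its radical is spanned by an
integral isotropic class $\alpha\in\overline\kc_X$. In both cases $\alpha$ is nef by
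(a), and Lemma \ref{face} applies.

Now let $X$ be projective with a curve of negative square. Then $\kk_X\ne\kc_X$, so
$\kw$ is not empty and the Picard number is at least two.

If the Picard number is two, one boundary ray of $\Nef(X)$ is orthogonal to an element
of $\kw$. By (d), both boundary rays are rational. So each extremal ray of the dual
cone is spanned by an element of $\kw$ or by an integral isotropic nef class. By (a)
and Lemma \ref{isotropic}, the dual cone is contained in $\kr$, and it contains $[C]$.

Let the Picard number be at least three. We claim that $\Nef(X)$ equals
$$\kd:=\{x\in\NS(X)_\IR\,|\,q(x,w)\geq0\mbox{ for all }w\in\kw\}.$$
By (a) it suffices to show $\kd\subset\overline\kc_X$. If this fails, join an ample
class to a point of $\kd\setminus\overline\kc_X$. The segment meets $\partial\kc_X$ in
a non-zero interior point of $\kd$.

Fix $w\in\kw$. The space $w^\perp\cap\NS(X)_\IR$ is indefinite, so it contains an
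isotropic line. The group $G$ in (b) is a lattice in ${\rm O}(\NS(X)_\IR)$, so all its
orbits on the sphere of isotropic lines are dense. Hence some $(gw)^\perp$ contains a
class of $\partial\kc_X$ that is interior to $\kd$. It then also contains a class of
$\kc_X$ that is interior to $\kd$. By (a) this class is K\"ahler, which contradicts
(b). The claim follows.

By the claim, the dual cone of $\Nef(X)$ is the closure of the convex cone generated by
$\kw$. Its interior is therefore contained in $\kr$. If $[C]$ lies on its boundary,
then the face $C^\perp\cap\Nef(X)$ is not zero. Either this face contains a class of
positive square, or it is a single isotropic ray, which is rational by Lemma
\ref{irrational}. In both cases Lemma \ref{face} gives $[C]\in\kr$.\qed

\bigskip

In particular, a multiple of each curve $C_k$ in Thm.\ \ref{main} is homologous to a
sum of rational curves. Every such sum involves at least two curves with
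non-proportional classes.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AV1} E.\ Amerik, M.\ Verbitsky, {\em Rational curves on hyperk\"ahler
manifolds}, Int.\ Math.\ Res.\ Not.\ (2015), no.\ 23.

\bibitem{AV2} E.\ Amerik, M.\ Verbitsky, {\em Morrison-Kawamata cone conjecture for
hyperk\"ahler manifolds}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 50 (2017), 973--993.

\bibitem{AV3} E.\ Amerik, M.\ Verbitsky, {\em Collections of orbits of hyperplane type
in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int.\ Math.\
Res.\ Not.\ (2020), 25--38.

\bibitem{BHT} A.\ Bayer, B.\ Hassett, Yu.\ Tschinkel, {\em Mori cones of holomorphic
symplectic varieties of K3 type}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 48 (2015),
941--950.

\bibitem{Bo} S.\ Boucksom, {\em Le c\^one k\"ahl\'erien d'une vari\'et\'e
hyperk\"ahl\'erienne}, C.\ R.\ Acad.\ Sci.\ Paris 333 (2001), 935--938.

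\bibitem{CMP} F.\ Charles, G.\ Mongardi, G.\ Pacienza, {\em Families of rational curves
on holomorphic symplectic varieties and applications to 0-cycles}, Compos.\ Math.\ 160
(2024).

\bibitem{De} F.\ A.\ Denisi, {\em Pseudo-effective classes on projective irreducible
holomorphic symplectic manifolds}, preprint.

\bibitem{EM} P.\ Engel, M.\ Mauri, {\em Hyperk\"ahler SYZ conjecture},
arXiv:2610.12277.

\bibitem{FWZ} J.\ Fu, S.\ Wang, Z.\ Zheng, {\em The second Betti number of
hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{H1} D.\ Huybrechts, {\em Compact hyperk\"ahler manifolds: basic results},
Invent.\ Math.\ 135 (1999), 63--113. Erratum: 152 (2003), 209--212.

\bibitem{H2} D.\ Huybrechts, {\em The K\"ahler cone of a compact hyperk\"ahler
manifold}, Math.\ Ann.\ 326 (2003), 499--513.

\bibitem{HL} D.\ Huybrechts, M.\ Lehn, {\em The geometry of moduli spaces of sheaves},
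2nd ed., Cambridge University Press, 2010.

\bibitem{HO} J.-M.\ Hwang, K.\ Oguiso, {\em Characteristic foliation on the
discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer.\ J.\ Math.\ 131
(2009), 981--1007.

\bibitem{KV} L.\ Kamenova, M.\ Verbitsky, {\em Lagrangian fibrations on hyperk\"ahler
manifolds have no multiple fibers in codimension one}, arXiv:2609.14804.

\bibitem{Ki} Y.-J.\ Kim, {\em Multiplicity of codimension 1 fibers in Lagrangian
fibrations}, arXiv:2603.27283.

\bibitem{Ko} S.\ Kov\'acs, {\em The cone of curves of a K3 surface}, Math.\ Ann.\ 300
(1994), 681--691.

\bibitem{Li} J.\ Li, {\em Algebraic geometric interpretation of Donaldson's polynomial
invariants}, J.\ Differential Geom.\ 37 (1993), 417--466.

\bibitem{Liu} Z.\ Liu, {\em Smoothness criterion for Fano orbifolds and bases of
Lagrangian fibrations}, arXiv:2610.20496.

\bibitem{Ma} E.\ Markman, {\em A survey of Torelli and monodromy results for
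holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer
Proc.\ Math.\ 8 (2011), 257--322.

\bibitem{MY} E.\ Markman, K.\ Yoshioka, {\em A proof of the Kawamata-Morrison cone
conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer
deformation type}, Int.\ Math.\ Res.\ Not.\ (2015), no.\ 24.

\bibitem{Mu} D.\ Mumford, {\em Rational equivalence of 0-cycles on surfaces}, J.\
Math.\ Kyoto Univ.\ 9 (1969), 195--204.

\bibitem{OSY} G.\ Oberdieck, J.\ Shen, Q.\ Yin, {\em Rational curves in holomorphic
symplectic varieties and Gromov-Witten invariants}, Adv.\ Math.\ 357 (2019).

\bibitem{Og} K.\ Oguiso, {\em Automorphism groups of Calabi-Yau manifolds of Picard
number 2}, J.\ Algebraic Geom.\ 23 (2014), 775--795.

\bibitem{OA1} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture}, preprint (2026).

\bibitem{OA2} OpenAI, {\em Projective-space bases of Lagrangian fibrations}, preprint
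(2026).

\bibitem{Yo} K.\ Yoshioka, {\em Moduli spaces of stable sheaves on abelian surfaces},
Math.\ Ann.\ 321 (2001), 817--884.

\end{thebibliography}}

\end{document}
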